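\documentclass[11pt,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\cs}{c_{\rm s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\begin{document}

\title{Inflationary spectra in holographic cosmology with the full response of the boundary field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$-essence inflation on the holographic braneworld, retaining the Weyl-dependent and nonlocal part of the boundary stress tensor that earlier calculations of the spectra omitted. To all orders in $h=\ell H$, where $\ell$ is the AdS$_5$ radius, we obtain the scalar spectrum at next-to-leading order in slow roll and the tensor spectrum at next-to-next-to-leading order. The speed of sound $\cs$ need not be close to unity. Contrary to the conclusion drawn from the truncated equations, both amplitudes change at leading order and the spectral indices change at first order. The relation $r=-8\cs n_{\rm T}$ nevertheless holds at leading order for every $h$, because the two central charges of the boundary theory are equal. The degeneracy of the consistency relation with that of general relativity is lifted at second order, by an amount that we calculate.
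\end{abstract}

\maketitle

\section{Introduction}

Through the anti-de Sitter/conformal field theory (AdS/CFT) correspondence \cite{maldacena}, the backreaction of a strongly coupled quantum theory on four-dimensional gravity becomes a classical problem in five dimensions. This idea underlies the dual description of the Randall-Sundrum (RS) model \cite{randall,gubser}. It also underlies the holographic braneworld \cite{apostolopoulos,bilic1}, where the renormalized stress tensor of the CFT \cite{deharo} is a source in Einstein's equations on the boundary of AdS$_5$. The Friedmann equation then acquires a term $\ell^2H^4$ \cite{kiritsis,lidsey,apostolopoulos,bilic1}, which is important when $h\equiv\ell H$ is not small.

Existing predictions for inflation in this cosmology disagree. Lidsey and Seery \cite{lidsey} combined the modified background with the usual amplitudes of inflaton and graviton fluctuations, and found a violation of the consistency relation between the tensor to scalar ratio $r$ and the tensor index $n_{\rm T}$. Another approximation was used for tachyon inflation in Ref.~\cite{bilic3}. Bertini, Bili\'c, and Rodrigues \cite{bertini} perturbed the boundary field equations for a general $k$-essence. They concluded that both spectra keep their standard form and that the indices change only at second order in slow roll. Their calculation leaves out the part $t_{\mu\nu}$ of the CFT stress tensor that vanishes on conformally flat metrics.

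The omitted response is itself well known \cite{horowitz,starobinsky,campos}, but it is nonlocal, and solutions that include it have been limited in one of two ways. On maximally symmetric backgrounds the graviton propagator is known to all orders in $h$ \cite{hawking,chesler,ghosh}; see also Refs.~\cite{frob1,frob2}. With a rolling inflaton, matter loops have been calculated at one-loop order \cite{campo,senatore}, and their leading logarithmic running has been summed for a large number of scalar fields \cite{delrio}.

Our aim is to treat slow roll and the full response together. The main results are the spectra (\ref{PS}) and (\ref{PT}) and the consistency relation (\ref{cons2}). Their leading amplitudes have precedents: for $\cs=1$ the scalar one is the estimate adopted in Ref.~\cite{lidsey}, and the tensor one is fixed by the massless pole of the de Sitter propagator. To our knowledge, the slow-roll corrections to all orders in $h$ are new, as is the cancellation of the effect found in Ref.~\cite{lidsey}. The calculation is possible because the inverse of each spectrum is the stationary value of a functional whose nonlocal kernel does not depend on the expansion history.

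We proceed in the following order. Section \ref{action} sets up the effective action. In Sec.~\ref{perturbations} we calculate the spectra and their indices, and in Sec.~\ref{summary} we summarize the results and their limitations. Appendix \ref{appA} contains the expansion of the action and Appendix \ref{appB} treats the late-time limit. In Appendix \ref{appC} we diagonalize the nonlocal operator, and in Appendix \ref{appD} we compare with known limits.

\section{Effective action on the holographic boundary}
\label{action}

We use the signature $(-+++)$. The model of Ref.~\cite{bertini} follows from
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi\GN}+\mathcal{L}(X,\theta)\right]+S_{\rm CFT}[g],
\qquad X=-g^{\mu\nu}\theta_{,\mu}\theta_{,\nu},
\label{S}
\end{equation}
where $S_{\rm CFT}$ is the renormalized on-shell bulk action and $\GN=2G_5/\ell$. The CFT is in its vacuum, so there is no dark radiation. Two properties determine $S_{\rm CFT}$ to the order we need.

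The first is the trace anomaly \cite{deharo},
\begin{equation}
\langle T^{{\rm CFT}\,\mu}{}_\mu\rangle=\frac{\ell^2}{64\pi\GN}\left(\kappa\,W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}-E\right),
\label{anomaly}
\end{equation}
where $W_{\mu\nu\rho\sigma}$ is the Weyl tensor and $E$ is the Gauss-Bonnet scalar. The holographic braneworld has $\kappa=1$. We display $\kappa$ because the calculation also applies to any CFT with large central charges $\mathsf{a}=\pi\ell^2/(4\GN)$ and $\mathsf{c}=\kappa\,\mathsf{a}$, provided the $R^2$ coupling is such that no $\Box R$ term appears in (\ref{anomaly}).

The second is the linear response in flat space. A transverse traceless perturbation $\delta g_{\mu\nu}$ with Euclidean momentum $p$ extends into the bulk with the regular profile $\frac12p^2z^2K_2(pz)$, where $z$ is the Fefferman-Graham coordinate. The coefficient $g^{(4)}_{\mu\nu}$ of $z^4$ gives
\begin{equation}
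\langle T^{\rm CFT}_{\mu\nu}\rangle=\frac{\ell^2}{2\pi\GN}g^{(4)}_{\mu\nu}
=-\frac{\ell^2}{64\pi\GN}\,p^4\ln\frac{p^2}{\mu^2}\,\delta g_{\mu\nu}.
\label{flat}
\end{equation}
For a general CFT the last expression is multiplied by $\kappa$. The scale $\mu$ is needed to separate $z^4$ from $z^4\ln z$, and changing it is the same as adding a local Weyl-squared term to (\ref{S}). It is therefore a parameter of the model, although the background does not depend on it. Other components of $\delta g_{\mu\nu}$ produce no linear response, by diffeomorphism invariance and Eq.~(\ref{anomaly}).

Now write $g_{\mu\nu}=a^2(\tau)\hat g_{\mu\nu}$, where $\tau$ is the conformal time and $\hat g_{\mu\nu}$ is nearly flat. Integrating the anomaly \cite{riegert} from $\hat g$ to $g$ and using (\ref{flat}), we have, through second order in the perturbations,
\begin{align}
S_{\rm CFT}={}&-\frac{\ell^2}{64\pi\GN}\int d^4x\sqrt{-\hat g}\left[\phi\hat E-4\hat G^{\mu\nu}\phi_{,\mu}\phi_{,\nu}-4(\partial\phi)^2\hat\Box\phi-2(\partial\phi)^4\right]
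\nonumber\\
&-\frac{\kappa\ell^2}{128\pi\GN}\int d^4x\,\hat W_{\mu\nu\rho\sigma}\,\Lambda\,\hat W^{\mu\nu\rho\sigma}.
\label{SCFT}
\end{align}
Here $\phi=\ln a$ and, for a mode of comoving wave number $q$,
\begin{equation}
\Lambda=\ln\frac{D}{\mu^2}-2\ln a,\qquad D=\partial_\tau^2+q^2 .
\label{Lambda}
\end{equation}
This is the response of Refs.~\cite{horowitz,starobinsky,campos} written as an action. It contains the whole of $\delta t_{\mu\nu}$.

\section{Perturbations with the full boundary response}
\label{perturbations}

\subsection{Background equations}

For a spatially flat universe, Eq.~(\ref{S}) yields
\begin{equation}
H^2\left(1-\frac{h^2}{4}\right)=\frac{8\pi\GN}{3}\rho,\qquad
F\dot H=-4\pi\GN(p+\rho),\qquad F\equiv1-\frac{h^2}{2},
\label{friedmann}
\end{equation}
where $p=\mathcal{L}$ and $\rho=2X\mathcal{L}_{,X}-\mathcal{L}$. We take the branch $F>0$ and assume $0<\cs\le1$, with $\cs^2=p_{,X}/\rho_{,X}$. The slow-roll parameters are
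\begin{equation}
\ep_1=-\frac{\dot H}{H^2},\quad \ep_{i+1}=\frac{\dot\ep_i}{H\ep_i},\quad
s_1=\frac{\dot c_{\rm s}}{H\cs},\quad s_{i+1}=\frac{\dot s_i}{Hs_i}.
\end{equation}
We count all of them as $\mathcal{O}(\ep)$ and expand at fixed $h$ and $\cs$. Note that $\dot F/H=h^2\ep_1$.

A prime will denote $\partial_\tau$, and $\cH=aH$. The quantity $f=-\tau\cH$ obeys $df/d\ln a=(1-\ep_1)f-1$, so $f=1+\ep_1+\ep_1^2+\ep_1\ep_2+\mathcal{O}(\ep^3)$. In terms of $N=-\ln(-q\tau)$ we have $f=d\ln a/dN$, and integration gives
\begin{equation}
\ln\frac{aH}{q}=N+\ep_1(1+N)+\ep_1^2\left(\frac32+N\right)+\ep_1\ep_2\left(1+N+\frac{N^2}{2}\right)+\mathcal{O}(\ep^3).
\label{lna}
\end{equation}
Here, and in every slow-roll expansion below, $H$, $h$, $F$, $\cs$, and the slow-roll parameters are taken at the instant when $q=aH$. We shall use the abbreviations
\begin{equation}
C=\gamma_{\rm E}+\ln2-2,\qquad L=\ln\frac{H}{\mu}-\gamma_{\rm E},\qquad
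\sigma=\frac{2\ep_1}{F}+\ep_2+s_1,
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant.

\subsection{Variational formula for the spectra}
\label{variational}

The CFT stress tensor fluctuates, so the spectra cannot be read off from solutions of the mean-field equations alone. We use the in-in path integral, which includes these fluctuations. At leading order in $\GN H^2$ with $h$ fixed, that is, at large central charge, the integral over the perturbations is Gaussian. We define it by its expansion in $\ell^2$ and keep all orders. As is usual for higher-derivative effective actions, this excludes runaway solutions.

Following Ref.~\cite{green}, we rotate the two branches of the time contour, which meet at the observation time $\tau_0<0$, into the line
\begin{equation}
\tau=\tau_0-ix,\qquad -\infty<x<\infty .
\end{equation}
The rotation is allowed because, at each order in slow roll, the background coefficients are powers of $\tau$ times polynomials in $N$, and so are analytic for ${\rm Re}\,\tau<0$. Contour-ordered CFT correlators become Euclidean vacuum correlators. Thus $\ln D$ acts on $e^{-i\omega x}$ as multiplication by $\ln(\omega^2+q^2)$.

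Each real spatial mode $u(x)$ now has a weight $e^{-I[u]/2}$, with $I=\int dx\,u\cQ u$ for some symmetric operator $\cQ$. The variance of an average $\bar u=\int dx\,\eta u$ is $\int dx\,\eta\cQ^{-1}\eta$. Its inverse is the stationary value $I_*$ of $I[u]$ under the constraint $\bar u=1$, since the stationary point satisfies $\cQ u=I_*\eta$. We average over an interval of length of order $|\tau_0|$ about $x=0$, which removes the short-distance singularity of the equal-time product.

In Appendix \ref{appB} we show that $I_*$ has a limit as $\tau_0\to0$, which is independent of the averaging. The limit is the stationary value of $I$ on the imaginary axis $\tau=-ix$, among functions that decay at infinity and equal $1+\mathcal{O}(x^2)$, up to logarithms, near $x=0$. In the terms proportional to $\tau^{-2}q^2u^2$, one is to replace $u^2$ by $u^2-1$. The spectra of the curvature perturbation and of the two tensor polarizations are then
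\begin{equation}
\mathcal{P}_{\rm S}=\frac{q^3}{2\pi^2I_{{\rm S}*}},\qquad
\mathcal{P}_{\rm T}=\frac{q^3}{\pi^2I_{{\rm T}*}} .
\label{var}
\end{equation}
By stationarity, an error of order $\ep$ in $u$ changes these expressions only at relative order $\ep^2$.

At zeroth order in slow roll the stationary function will turn out to be
\begin{equation}
u_0=(1+cq|x|)\,w,\qquad w=e^{-cq|x|},
\label{u0}
\end{equation}
with $c=\cs$ for scalars and $c=1$ for tensors. It satisfies $u_0'=c^2q^2\tau w$ and $u_0''+c^2q^2u_0=2c^2q^2w$. Since $N=-\ln|qx|-\frac{i\pi}{2}{\rm sgn}\,x$, the local integrals are generated by
\begin{gather}
cq\int dx\,e^{\beta N}w^2=g(\beta),\qquad
\int\frac{dx}{\tau^2}\,e^{\beta N}(\partial_xu_0)^2=-(cq)^3g(\beta),
\nonumber\\
\int\frac{dx}{\tau^2}\,e^{\beta N}(u_0^2-1)=cq\,\frac{3-\beta}{1+\beta}\,g(\beta),
\label{master}
\end{gather}
where $|\beta|<1$ and
\begin{equation}
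g(\beta)=(2c)^\beta\,\Gamma(1-\beta)\cos\frac{\pi\beta}{2}
=\exp\left[(C+2+\ln c)\beta-\frac{\pi^2}{24}\beta^2+\mathcal{O}(\beta^3)\right].
\end{equation}

For constant $H$ we have $\Lambda=\ln(D/q^2)-2N+2\ln(H/\mu)$. At $q=1$ the Fourier transform of $w$ is $2c/(\omega^2+c^2)$. Differentiating $\int d\omega\ln(1+\omega^2)/(\omega^2+c^2)=(2\pi/c)\ln(1+c)$ with respect to $c$ and using (\ref{master}), we find
\begin{equation}
q\int dx\,w\Lambda w=\frac2c\left(L+\ln\frac{1+c}{2c}-\frac{c}{1+c}\right).
\label{wLw}
\end{equation}
Higher orders in $\ell^2$ involve products of $\Lambda$ with the operator $\cC=\tau D\tau$. We prove in Appendix \ref{appC} that the two commute for constant $H$ and that, for any polynomial $\mathcal{F}$,
\begin{equation}
q\int dx\,w\,\mathcal{F}(\cC,\Lambda)\,w=\int d\varrho_c\;\mathcal{F}\big(j(j+1),\Lambda_j\big).
\label{spectral}
\end{equation}
The integral on the right runs over $j=-\frac12+i\lambda$ with $-\infty<\lambda<\infty$, and
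\begin{equation}
d\varrho_c=\frac{\pi\lambda\,[P_j(c)]^2}{\sinh\pi\lambda-i}\,d\lambda,\qquad
\Lambda_j=2\ln\frac{H}{\mu}+2\psi(j+1).
\label{measure}
\end{equation}
Here $P_j$ is the Legendre function, with $P_j(1)=1$, and $\psi$ is the digamma function.

\subsection{Scalar perturbations and power spectrum}

In the gauge $\delta\theta=0$ we write
\begin{equation}
ds^2=a^2\left[-(1+\alpha)^2d\tau^2+e^{2\zeta}(dx^i+B_{,i}d\tau)(dx^i+B_{,i}d\tau)\right].
\label{metric}
\end{equation}
The gauge is fixed completely and $\zeta$ is the comoving curvature perturbation. We exchange $\alpha$ and $B$ for
\begin{equation}
y=\cH\alpha-\zeta',\qquad b=B+\frac{\zeta}{\cH}+\frac{\ep_1\zeta'}{\cs^2q^2}.
\label{yb}
\end{equation}
The Weyl tensor depends only on the sum of the two Newtonian potentials,
\begin{equation}
\Sigma=\alpha-\zeta+B'=\Sigma_0+\frac{y}{\cH}+b',\qquad
\Sigma_0[\zeta]=-\ep_1\zeta-\frac{1}{q^2}\left(\frac{\ep_1\zeta'}{\cs^2}\right)'.
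\label{Sigma}
\end{equation}
The action of one mode, derived in Appendix \ref{appA}, is
\begin{equation}
S=\frac{1}{8\pi\GN}\int d\tau\left\{a^2F\left[\frac{\ep_1}{\cs^2}\zeta'^2-\ep_1q^2\zeta^2+\left(\frac{\ep_1}{\cs^2}-3\right)y^2+2q^2yb\right]-\frac{\kappa\ell^2q^4}{12}\Sigma\Lambda\Sigma\right\}.
\label{Sscalar}
\end{equation}
With $J=-\kappa\ell^2q^4\Lambda\Sigma/12$, the equations for $b$ and $y$ give
\begin{equation}
y=\frac{J'}{q^2a^2F},\qquad
b=\frac{(3-\ep_1/\cs^2)J'}{q^4a^2F}-\frac{J}{q^2a^2F\cH}.
\end{equation}
Inserting these in (\ref{Sigma}) we obtain $\Sigma=\Sigma_0-\frac14\kappa\ell^2\mathcal{R}\Lambda\Sigma$, where
\begin{equation}
\mathcal{R}J=\left(\frac{1-\ep_1/(3\cs^2)}{a^2F}J'\right)'-\frac{q^2}{3}\left(\frac{1}{a^2F\cH}\right)'J .
\end{equation}
On this solution the last three terms of (\ref{Sscalar}) add up to $J\Sigma_0$ under the integral. Hence
\begin{equation}
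I_{\rm S}[u]=\frac{1}{4\pi\GN}\int dx\left\{a^2F\ep_1\left[\frac{(\partial_xu)^2}{\cs^2}+q^2u^2\right]
+\frac{\kappa\ell^2q^4}{12}\Sigma_0[u]\,\Lambda\left(1+\frac{\kappa\ell^2}{4}\mathcal{R}\Lambda\right)^{-1}\Sigma_0[u]\right\}.
\label{IS}
\end{equation}
No slow-roll approximation has been made in this reduction.

Because $\Sigma_0$ is of order $\ep_1$, the second term of (\ref{IS}) is smaller than the first by one power of $\ep_1$, whatever the value of $h$. The zeroth-order equation is therefore $(\tau^{-2}u')'+\cs^2q^2\tau^{-2}u=0$, which is solved by (\ref{u0}). For the first correction it suffices to evaluate $I_{\rm S}[u_0]$.

By (\ref{lna}), the coefficients of $(\partial_xu)^2$ and $u^2$ differ from their de Sitter forms by the factors $1+2\ep_1+(\sigma-3s_1)N$ and $1+2\ep_1+(\sigma-s_1)N$, respectively. With the help of (\ref{master}), the first term in braces integrates to
\begin{equation}
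\frac{2q^3F\cs\ep_1}{H^2}\left[1+2\ep_1+2s_1+(C+\ln\cs)\sigma\right].
\end{equation}
In the second term we may set $\Sigma_0[u_0]=-2\ep_1w$ and $\mathcal{R}=H^2\cC/F$. The operator between the two factors of $\Sigma_0$ becomes $F\Lambda\cD^{-1}$, where
\begin{equation}
\cD=F+\frac{\kappa h^2}{4}\cC\Lambda,\qquad\mbox{with eigenvalues}\quad
\cD_j=F+\frac{\kappa h^2}{4}j(j+1)\Lambda_j .
\label{Dj}
\end{equation}
Applying (\ref{spectral}) and (\ref{var}), we arrive at
\begin{equation}
\mathcal{P}_{\rm S}=\frac{\GN H^2}{\pi F\cs\ep_1}\left[1-(2+\cS)\ep_1-2s_1-(C+\ln\cs)\sigma+\mathcal{O}(\ep^2)\right],
\label{PS}
\end{equation}
where
\begin{equation}
\cS=\frac{\kappa h^2}{6\cs}\int d\varrho_{\cs}\,\frac{\Lambda_j}{\cD_j}.
\label{calS}
\end{equation}
This integral is real and convergent, and its expansion in $h^2$ reproduces every order of perturbation theory (Appendix \ref{appC}). By (\ref{wLw}), its first term is
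\begin{equation}
\cS\simeq\frac{\kappa h^2}{3\cs^2}\left(L+\ln\frac{1+\cs}{2\cs}-\frac{\cs}{1+\cs}\right),
\label{Ssmall}
\end{equation}
so a small speed of sound enhances the nonlocal contribution.

We can now see why the truncation of Ref.~\cite{bertini} is insufficient. The first term of (\ref{IS}) has the Garriga-Mukhanov form \cite{garriga} with $z^2=a^2F\ep_1/(4\pi\GN\cs^2)$, whereas the truncated equations lead to the same expression without $F$. The two mode equations differ by a friction term $\dot F/(HF)=h^2\ep_1/F$. This is of the same order as the mismatch between components of the field equations noted in Eq.~(45a) of Ref.~\cite{bertini}. Although it is small, it is as large as the terms that produce the tilt. In addition, the normalization of $z$, and hence the amplitude, cannot be inferred from the mode equation. It requires the action.

\subsection{Tensor perturbations}

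Let $\hat g_{ij}=(e^\gamma)_{ij}$ with $\gamma_{ij}$ transverse and traceless, and normalize the polarization tensors to unity. From Appendix \ref{appA},
\begin{equation}
I_{\rm T}[u]=\frac{1}{32\pi\GN}\int dx\left\{a^2F(\partial_xu)^2+\left[a^2(F+h^2\ep_1)+\kappa\ell^2\cH'\right]q^2u^2+\frac{\kappa\ell^2}{4}Du\,\Lambda Du\right\}.
\label{IT}
\end{equation}
In this subsection $\cQ$ denotes the operator of the integral in (\ref{IT}), without the prefactor. For constant $H$, the identity (\ref{id1}) of Appendix \ref{appC} gives
\begin{equation}
H^2\tau^2\cQ=F\left(D-\frac2\tau\partial_\tau\right)+\frac{\kappa h^2}{4}\Lambda\,\tau^2D^2 .
\label{Q0}
\end{equation}
The first operator annihilates $u_0$. So does the second, since $D^2u_0=4q^3\delta(x)$. Thus $u_0$ is the zeroth-order stationary function for every $h$. The identities (\ref{id2}) also give
\begin{equation}
H^2\tau^2\cQ\,\tau^2=(\cC-2)\,\cD ,
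\label{factor}
\end{equation}
which is the inverse spin-2 propagator of Refs.~\cite{hawking,chesler,ghosh} in our variables.

We now set $\kappa=1$. Since $\cH'=\cH^2(1-\ep_1)$, the integrand of (\ref{IT}) becomes
\begin{equation}
a^2\left[(\partial_xu)^2+q^2u^2\right]+\frac{\ell^2\cH^2}{2}\left[q^2u^2-(\partial_xu)^2\right]+\frac{\ell^2}{4}Du\,\Lambda Du .
\label{three}
\end{equation}
We evaluate the three terms on $u_0$ through second order, using (\ref{lna}), (\ref{master}), (\ref{wLw}), and $Du_0=2q^2w$. In units of $2q^3/H^2$, and with $C_2=C^2+2C+2-\pi^2/12$, they are
\begin{align}
&1+2(1+C)\ep_1+(2C_2+2C+1)\ep_1^2+C_2\ep_1\ep_2,\nonumber\\
&h^2\left[1+2\ep_1+3\ep_1^2+2(C+2)\ep_1\ep_2\right],\label{values}\\
&h^2\left[L-\tfrac12-(C+3)\ep_1-(C+\tfrac72)\ep_1^2-(\tfrac12C_2+2C+4)\ep_1\ep_2\right].\nonumber
\end{align}

At second order we also need the displacement of the stationary point. The first-order contributions of the three terms of (\ref{three}) to $H^2\tau^2\cQ u_0$ are $\ep_1q^2w$ multiplied by
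\begin{equation}
-2,\qquad 2h^2(1+q|x|),\qquad -h^2(1+2q|x|).
\end{equation}
For the last one we used $\tau^2D(Nw)=(1+2q|x|)w$. The terms linear in $|x|$ cancel, leaving $H^2\tau^2\cQ u_0=-2F\ep_1q^2w$. If we write $u=u_0+\tau^2v$ and use (\ref{factor}), the integral of (\ref{three}) changes by
\begin{equation}
\frac{1}{H^2}\int dx\left[v(\cC-2)\cD v-4F\ep_1q^2vw\right].
\end{equation}
This is stationary at $v=2F\ep_1q^2[(\cC-2)\cD]^{-1}w$. By (\ref{spectral}), its value in the same units is $F^2\cT\ep_1^2$, where
\begin{equation}
\cT=2\pi\int_{-\infty}^{\infty}\frac{\lambda\,d\lambda}{(\sinh\pi\lambda-i)\left(\lambda^2+\frac94\right)\cD_j}.
\label{calT}
\end{equation}
Adding this to (\ref{values}), we obtain
\begin{align}
\mathcal{P}_{\rm T}=\frac{16\GN H^2}{\pi}\Big\{&Z+2(1+C)F\ep_1+C_2F\ep_1\ep_2
\nonumber\\
&+\left[2C_2+(1+2C)F+F^2\cT\right]\ep_1^2+\mathcal{O}(\ep^3)\Big\}^{-1},
\label{PT}
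\end{align}
with
\begin{equation}
Z=1+h^2\left(\ln\frac{H}{\mu}-\gamma_{\rm E}+\frac12\right).
\label{Z}
\end{equation}
As expected, $Z$ equals $\cD_j$ at the massless value $j=1$. We assume $Z>0$, so that the graviton has positive norm. Because of the logarithm, no choice of $\mu$ gives $Z=1$ over a range of $H$. The tensor spectrum is therefore always modified, even though the de Sitter mode function $u_0$ is not.

For general $\kappa$ the first-order result is again given by $I_{\rm T}[u_0]$, which is linear in $\kappa$. The term with $\cH'$ in (\ref{IT}) contributes $\frac32\kappa h^2(1+\ep_1)$, and the nonlocal term contributes $\kappa$ times the last line of (\ref{values}). Through first order, the braces in (\ref{PT}) thus acquire the additional term
\begin{equation}
(\kappa-1)h^2\left[L+1-\left(C+\tfrac32\right)\ep_1\right].
\label{kappa}
\end{equation}

\subsection{Spectral indices and tensor to scalar ratio}

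We define $n_{\rm S}-1=d\ln\mathcal{P}_{\rm S}/d\ln q$, $n_{\rm T}=d\ln\mathcal{P}_{\rm T}/d\ln q$, and $r=\mathcal{P}_{\rm T}/\mathcal{P}_{\rm S}$, and use $d\ln q=(1-\ep_1)H\,dt$. Equation (\ref{Z}) implies
\begin{equation}
\frac{d}{d\ln H}\frac{Z}{H^2}=-\frac{2F}{H^2},
\label{dZ}
\end{equation}
so it is convenient to introduce $\ep_{\rm T}=F\ep_1/Z$. For the holographic braneworld, Eqs.~(\ref{PS}) and (\ref{PT}) give, through second order,
\begin{align}
n_{\rm S}-1={}&-\sigma(1+\ep_1+s_1)-2\ep_1\ep_2-2s_1s_2
-(C+\ln\cs)\left(\frac{2\ep_1\ep_2}{F}-\frac{2h^2\ep_1^2}{F^2}+\ep_2\ep_3+s_1s_2\right)
\nonumber\\
&-\ep_1\left(\ep_2\,\cS-\ep_1\frac{\partial\cS}{\partial\ln H}+s_1\frac{\partial\cS}{\partial\ln\cs}\right),
\label{nS}\\
n_{\rm T}={}&-2\ep_{\rm T}\left[1+\ep_1+(1+C)(\sigma-s_1-2\ep_{\rm T})\right],
\label{nT}\\
r={}&16\cs\ep_{\rm T}\left[1+(2+\cS)\ep_1+2s_1+(C+\ln\cs)\sigma-2(1+C)\ep_{\rm T}\right].
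\label{r}
\end{align}
The derivatives of $\cS$ are taken at fixed $\ell$ and $\mu$. At first order these reduce to
\begin{equation}
n_{\rm S}-1=-\frac{2\ep_1}{1-h^2/2}-\ep_2-s_1,\qquad
r=16\cs\ep_1\,\frac{1-h^2/2}{Z}.
\label{first}
\end{equation}
Both depend on $h$, unlike their counterparts in Ref.~\cite{bertini}. For example, take $h=1$ and $\mu=2e^{-\gamma_{\rm E}}/\ell$, the value that matches the RS model at low energies. Then $n_{\rm S}-1=-4\ep_1-\ep_2-s_1$ and $r\simeq9.9\,\cs\ep_1$.

Dividing (\ref{r}) by (\ref{nT}) we find the consistency relation
\begin{equation}
r=-8\cs n_{\rm T}\left[1+(1+\cS)\ep_1+(\ln\cs-1)(1-n_{\rm S})+(3+C)s_1+\mathcal{O}(\ep^2)\right].
\label{cons2}
\end{equation}
Its leading term is the standard one \cite{garriga} for all $h$ and $\mu$. A similar degeneracy is known in the RS model \cite{huey}. Its origin here becomes clear if we restore $\kappa$. The term (\ref{kappa}) replaces $F$ on the right-hand side of (\ref{dZ}) by $1-\kappa h^2/2$, while the factor $F$ in (\ref{PS}) is unchanged. At leading order, therefore,
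\begin{equation}
-\frac{8\cs n_{\rm T}}{r}=\frac{1-\kappa h^2/2}{1-h^2/2}
=\frac{\pi-2\,\mathsf{c}\,\GN H^2}{\pi-2\,\mathsf{a}\,\GN H^2}.
\label{cons1}
\end{equation}
The denominator is the effect found in Ref.~\cite{lidsey}. The numerator comes from the nonlocal response and cancels it exactly when $\mathsf{a}=\mathsf{c}$.

The cancellation does not extend to the next order. For a canonical inflaton, Eq.~(\ref{cons2}) can be written as
\begin{equation}
n_{\rm T}=-\frac r8\left[1+(1-n_{\rm S})-\Xi\,\frac{r}{16}\right],\qquad
\Xi=\frac{Z}{F}(1+\cS).
\label{Xi}
\end{equation}
General relativity has $\Xi=1$, whereas Eqs.~(\ref{Ssmall}) and (\ref{Z}) give $\Xi\simeq1+h^2(\frac43L+\frac56)$ for small $h$.

\section{Summary and conclusions}
\label{summary}

We have calculated the spectra of $k$-essence inflation on the holographic braneworld without truncating the boundary stress tensor. At leading order the scalar and tensor amplitudes differ from the standard ones by the factors $1/F$ and $1/Z$. The first slow-roll correction to the scalar spectrum, and the first two corrections to the tensor spectrum, are given to all orders in $h$ by elementary functions and the two integrals $\cS$ and $\cT$. Equations (\ref{nS}) and (\ref{r}) replace the expressions for $n_{\rm S}$ and $r$ in Ref.~\cite{bertini}. Any comparison of this model with observations must also include the scale $\mu$, which affects $r$ at leading order.

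Three limitations should be noted. First, the scalar amplitude has been obtained to one order less than the tensor amplitude. Second, the expansion requires $\ep_1\ll F$ and small corrections in (\ref{PS}) and (\ref{PT}), so it does not describe the immediate vicinity of $h^2=2$. Third, $\cD_j$ has zeros away from the line of integration. They correspond to the additional spin-2 modes, some of them ghostlike or unstable, studied in Refs.~\cite{hawking,chesler,ghosh}. Such modes are absent at every order in $\ell^2$, and we make no claim about their fate. A different nonperturbative definition of the theory could change $\cS$ and $\cT$ by terms that vanish faster than any power of $h$.

\appendix

\section{Quadratic action}
\label{appA}

Let $n$, $\hat g_{ij}$, and $K_{ij}$ be the lapse, spatial metric, and extrinsic curvature of $\hat g_{\mu\nu}$. Let $dV$ be the spatial volume element and ${}^3\!R$ the spatial curvature scalar. Since $\phi$ depends only on $\tau$, we have
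\begin{equation}
(\partial\phi)^2=-\frac{\cH^2}{n^2},\qquad
\hat G^{\mu\nu}\phi_{,\mu}\phi_{,\nu}=\frac{\cH^2}{2n^2}\left({}^3\!R+K^2-K_{ij}K^{ij}\right),
\end{equation}
and $(\partial\phi)^2\hat\Box\phi=\frac23(\cH/n)^3K$ up to a divergence. The spatial integral of the Gauss-Bonnet density is the time derivative of its boundary term \cite{myers}. Omitting cubic terms,
\begin{equation}
\int dV\,n\hat E=-8\,\partial_\tau\!\int dV\,{}^3G^{ij}K_{ij}=4\,\partial_\tau^2\!\int dV\,{}^3\!R .
\end{equation}
With $k_{ij}=nK_{ij}$ and $\delta\theta=0$, the action without its Weyl term is therefore
\begin{equation}
\frac{1}{16\pi\GN}\int d\tau\,dV\left[A_1\,{}^3\!R+A_2(k_{ij}k^{ij}-k^2)+A_3k+A_4\right],
\label{ADM}
\end{equation}
where
\begin{align}
A_1&=a^2n+\frac{\ell^2\cH^2}{2n}-\ell^2\cH',&
A_2&=\frac{a^2}{n}-\frac{\ell^2\cH^2}{2n^3},\nonumber\\
A_3&=-\frac{4a^2\cH}{n}+\frac{2\ell^2\cH^3}{3n^3},&
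A_4&=-\frac{6a^2\cH^2}{n}+\frac{\ell^2\cH^4}{2n^3}+16\pi\GN a^4n\,\mathcal{L}\left(\dot\theta^2/n^2,\theta\right).
\end{align}
Because $\int dV\,k=\partial_\tau\int dV$, the background equations are $\partial_nA_4=0$ and $A_4=A_3'$ at $n=1$. These are equivalent to (\ref{friedmann}), and they remove the terms of (\ref{ADM}) proportional to $A_3$, $A_4$, and $\partial_nA_4$. The remaining coefficients at $n=1$ are
\begin{gather}
A_1=a^2(F+h^2\ep_1),\qquad \partial_nA_1=A_2=a^2F,\nonumber\\
\partial_nA_3=4a^2F\cH,\qquad \partial_n^2A_4=4a^2F\cH^2\left(\ep_1/\cs^2-3\right).
\end{gather}

For the metric (\ref{metric}), at linear order $k_{ij}=\zeta'\delta_{ij}-B_{,ij}$ and ${}^3\!R=-4\nabla^2\zeta$. At second order $\int dV\,{}^3\!R=2\int d^3x\,(\nabla\zeta)^2$. The Lagrangian of one mode is then
\begin{equation}
\frac{a^2}{8\pi\GN}\left\{(F+h^2\ep_1)q^2\zeta^2+F\left[2q^2\alpha\zeta-3y^2+2q^2yB+\frac{\ep_1}{\cs^2}\cH^2\alpha^2\right]\right\}.
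\end{equation}
We substitute (\ref{yb}) and integrate the term $\zeta\zeta'$ by parts, using $(a^2F/\cH)'=a^2(F+h^2\ep_1+F\ep_1)$. This yields the local part of (\ref{Sscalar}). A factor like $F$ is familiar from four-dimensional Gauss-Bonnet models \cite{aoki}. The electric part of the Weyl tensor is $\frac12(\partial_i\partial_j-\frac13\delta_{ij}\nabla^2)\Sigma$ and the magnetic part vanishes. Hence $\hat W\Lambda\hat W=\frac43q^4\Sigma\Lambda\Sigma$, which completes (\ref{Sscalar}).

For a tensor mode of amplitude $\gamma$ we have $k_{ij}k^{ij}=\gamma'^2/4$ and ${}^3\!R=-q^2\gamma^2/4$ under the spatial integral, and
\begin{equation}
\hat W^2=\frac12(\gamma''-q^2\gamma)^2-2q^2\gamma'^2=\frac12(D\gamma)^2-q^2(\gamma^2)''.
\end{equation}
The total derivative does not contribute to the term containing the translation-invariant kernel $\ln D$. In the term containing $-2\ln a$ it gives $2q^2\cH'\gamma^2$. The Lagrangian is
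\begin{equation}
\frac{1}{64\pi\GN}\left\{a^2F\gamma'^2-\left[a^2(F+h^2\ep_1)+\kappa\ell^2\cH'\right]q^2\gamma^2-\frac{\kappa\ell^2}{4}D\gamma\,\Lambda D\gamma\right\},
\end{equation}
and (\ref{IT}) follows from $iS=-I/2$ and $d\tau=-i\,dx$.

\section{Late-time limit}
\label{appB}

{\em At every order in $\ell^2$ and in slow roll, $I_*$ converges as $\tau_0\to0$ to the stationary value described in Sec.~\ref{variational}.}

{\bf Proof.} Set $q=1$. Up to normalization, the lowest term of either functional is $I_0=\int dx\,\tau^{-2}[(\partial_xu)^2+c^2u^2]$. All other terms are sums of expressions of the types
\begin{equation}
\int\frac{dx}{\tau^2}\,P\,(\partial_xu)^2,\qquad
\int\frac{dx}{\tau^2}\,P\,u^2,\qquad
\int dx\,(\mathcal{E}_1u)\,\mathcal{M}\,(\mathcal{E}_2u).
\label{types}
\end{equation}
Here $P$ is a polynomial in $N$, each $\mathcal{E}_i$ is one of $\partial_\tau^2$, $\tau^{-1}\partial_\tau$, $1$, and $\mathcal{M}$ is a product of factors $N$, $\tau\partial_\tau$, $\tau^2$, and $\ln D$.

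We say that a function has degree $d$ if its $n$th derivative is bounded for $|\tau|<1$ by $|\tau|^{d-n}$ times a polynomial in $\big|\ln|\tau|\big|$, uniformly in $\tau_0$, and if it decays exponentially at large $|x|$ together with its derivatives. A smooth averaging function $\eta$ of unit integral, supported in $|x|\le|\tau_0|$ and scaled with $\tau_0$, has degree $-1$.

Each factor of $\mathcal{M}$ preserves degree zero. Only $\ln D$ needs comment. Away from the diagonal its kernel is $-e^{-|x-x'|}/|x-x'|$. Split its argument with a smooth cutoff at $|x-x'|\sim|\tau|/2$. In the near part let the $n$ derivatives act on the argument, and in the far part let them act on the kernel. Both parts are bounded by $|\tau|^{-n}$ times logarithms.

We expand $\cQ u=I_*\eta$, $\bar u=1$, labeling the total order by $m$. The solutions of $\cQ_0u=0$ that decay as $x\to\pm\infty$ are $u_\pm=(1\pm ic\tau)e^{\mp ic\tau}=1+c^2\tau^2/2+\mathcal{O}(\tau^3)$. The Green function of $\cQ_0$ is a constant times $u_+u_-$, with $u_+$ evaluated at the larger $x$. It follows that $I_*^{(0)}$ is bounded and that $u^{(0)}-1$ obeys the bounds of degree 2 near the origin.

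Suppose that $u^{(k)}$ has degree 2 for $1\le k<m$. At order $m$,
\begin{equation}
\cQ_0u^{(m)}=I_*^{(m)}\eta-\sum_{k=1}^m\cQ_ku^{(m-k)},\qquad \bar u^{(m)}=0 .
\label{rec}
\end{equation}
Multiplying by $u^{(0)}$ and integrating gives $I_*^{(m)}=\sum_{k=1}^m I_k(u^{(0)},u^{(m-k)})$, where $I_k(\cdot,\cdot)$ is the bilinear form of order $k$. By (\ref{types}), the integrands are at most logarithmic near the origin, except for a term $\int dx\,\tau^{-2}P$ that comes from the constant in $u^{(0)}$. This term vanishes when the contour is closed in the half plane ${\rm Re}\,\tau<\tau_0$. This justifies the subtraction $u^2\to u^2-1$ and shows that $I_*^{(m)}$ is bounded.

The right-hand side $Y$ of (\ref{rec}) therefore has degree $-2$. For $\pm x>0$ the decaying solution satisfies
\begin{equation}
\frac{u_\pm^2}{\tau^2}\,\partial_x\frac{u^{(m)}}{u_\pm}=\int_x^{\pm\infty}dx'\,u_\pm Y .
\label{wronsk}
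\end{equation}
The integral is $\mathcal{O}(1/|\tau|)$ up to logarithms. One more integration, with the condition $\bar u^{(m)}=0$, shows that $u^{(m)}$ has degree 2. This closes the induction.

These bounds are uniform in $\tau_0$, so dominated convergence applies at each step to $I_*^{(m)}$ and to (\ref{wronsk}). The limit satisfies $\cQ u=0$ for $x\ne0$ and $u=1+\mathcal{O}(x^2)$ up to logarithms. By (\ref{wronsk}) these conditions determine it uniquely, without reference to $\eta$. For variations of degree 2, the boundary terms at $x=0$ are of order $x$ times logarithms and vanish. The limit is thus the stationary point on the imaginary axis.

\section{Spectral representation of the nonlocal operator}
\label{appC}

{\em For constant $H$ the operators $\cC$ and $\Lambda$ commute, and Eq.~(\ref{spectral}) holds for $0<c\le1$.}

{\bf Proof.} Set $q=1$ and $\vartheta=\tau\partial_\tau$. From $[\tau,\ln D]=-2\partial_\tau D^{-1}$ we find
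\begin{equation}
[\cC,\ln D]=-2(2\vartheta+1),\qquad [\cC,2\ln(-\tau)]=2(2\vartheta+1),
\end{equation}
so $[\cC,\Lambda]=0$. On the imaginary axis $\cC=\partial_xx^2\partial_x-x^2$. For $j=-\frac12+i\lambda$ with $\lambda\neq0$, define
\begin{equation}
f_j=(ix)^{-j-1}|x|^{i\lambda}K_{i\lambda}(|x|)=e^{-i\chi\,{\rm sgn}\,x}\,|x|^{-1/2}K_{i\lambda}(|x|),\qquad
\chi=\frac\pi2(j+1).
\end{equation}
This function is integrable, and Bessel's equation gives $\cC f_j=j(j+1)f_j$. There is no contact term, because $x^2\partial_xf_j\to0$ at the origin.

For the Fourier transform $\tilde f(\omega)=\int dx\,e^{i\omega x}f$, the eigenvalue equation reads $\partial_\omega(1+\omega^2)\partial_\omega\tilde f=j(j+1)\tilde f$. It is regular on the real line, so a solution is fixed by the coefficients of $|\omega|^j$ and $|\omega|^{-j-1}$ as $\omega\to-\infty$. Both $f_j$ and $\Lambda f_j$ solve it, and it remains to compare these coefficients.

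They are determined by the behavior near $x=0$, where $f_j$ is a combination of $(ix)^{-j-1}$ and $(ix)^{-j-1}|x|^{2j+1}$, with relative corrections of order $x^2$. Multiply by $(ix)^\beta$. The transform of the first power vanishes for $\omega<0$, while that of the second is
\begin{equation}
-2\cos(\pi j)\,\Gamma(j+1+\beta)\,|\omega|^{-j-1-\beta}.
\end{equation}
Differentiating at $\beta=0$, we see that $2\ln(-\tau)$ multiplies the leading term of $\tilde f_j$ by $2\psi(j+1)-2\ln|\omega|$. The logarithm cancels against $\ln D$. Hence $\Lambda f_j=\Lambda_jf_j$.

To expand $w$ we use the Kontorovich-Lebedev transform, which has also been applied to de Sitter correlators in Ref.~\cite{belrhali}. Its inversion formula and a standard integral (Ref.~\cite{dlmf}, Sec.~10.43) give
\begin{align}
w&=\frac{1}{\pi^2}\int_{-\infty}^\infty d\lambda\,\lambda\sinh(\pi\lambda)\,\hat w\,|x|^{-1/2}K_{i\lambda}(|x|),
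\label{KL}\\
\hat w&=\int_0^\infty dx\,x^{-1/2}e^{-cx}K_{i\lambda}(x)=\frac{\pi^{3/2}P_j(c)}{\sqrt2\cosh\pi\lambda}.
\end{align}
The integrand of (\ref{KL}) is even in $\lambda$. Since $\cos2\chi=-i\sinh\pi\lambda$ and $\sin2\chi=\cosh\pi\lambda$, the factor $2e^{\mp i\chi}\cos\chi/\cos2\chi$ equals one plus an odd function of $\lambda$. It can be inserted without changing the integral, and so
\begin{equation}
w=\frac{2i}{\pi^2}\int_{-\infty}^\infty d\lambda\,\lambda\cos\chi\;\hat w\,f_j .
\end{equation}
The integrand decays as $e^{-|\lambda|\arcsin c}$ up to powers, so we may apply $\mathcal{F}(\cC,\Lambda)$ under the integral. Using $\int dx\,wf_j=2\hat w\cos\chi$ and $2i\cos^2\chi=\sinh\pi\lambda+i$, we obtain the weight $2\pi^{-2}\lambda(\sinh\pi\lambda+i)\hat w^2$. This is the weight in (\ref{measure}), which completes the proof.

We next consider the integrals $\cS$ and $\cT$. They are real because $\lambda\to-\lambda$ conjugates their integrands. From ${\rm Im}\,\psi(\frac12+i\lambda)=\frac\pi2\tanh\pi\lambda$ we have
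\begin{equation}
{\rm Im}\,\cD_j=-\frac{\pi\kappa h^2}{4}\left(\lambda^2+\frac14\right)\tanh\pi\lambda .
\label{ImD}
\end{equation}
The only possible zero of $\cD_j$ on the line is therefore a simple one at $\lambda=0$, where the weight also vanishes. Since the weight decays exponentially, both integrals converge. For small $h$ and $|\lambda|<h^{-1/2}$, the geometric expansion of $1/\cD_j$ has a remainder bounded by a constant times the first omitted term. By (\ref{ImD}), the remaining range of $\lambda$ contributes less than any power of $h$. The perturbation series is thus the asymptotic expansion of these integrals.

Finally we derive the identities used for tensors, restoring $q$. We have $\tau^2D=\cC-2\vartheta$ and $[\vartheta,\Lambda]=2q^2D^{-1}$. Hence $[\tau^2D,\Lambda]=-4q^2D^{-1}$, or
\begin{equation}
\tau^2D\Lambda D+4q^2=\Lambda\,\tau^2D^2 .
\label{id1}
\end{equation}
From $D\tau^2=\cC+2\vartheta+2$ and $\cC=\vartheta(\vartheta+1)+q^2\tau^2$ we also find
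\begin{equation}
\left(D-\frac2\tau\partial_\tau\right)\tau^2=\cC-2,\qquad \tau^2D^2\tau^2=\cC(\cC-2).
\label{id2}
\end{equation}

\section{Comparison with known limits}
\label{appD}

{\em General relativity.} At $h=0$, Eq.~(\ref{PS}) is the first-order spectrum of $k$-inflation \cite{martin}. To evaluate (\ref{calT}) we close the contour in the upper half plane. The double poles at $\lambda=i(2n+\frac12)$ contribute $4+2\pi^2/3$ and the pole at $3i/2$ contributes $-\pi^2$, so $\cT=4-\pi^2/3$. The coefficients of $\ep_1^2$ and $\ep_1\ep_2$ in $\pi\mathcal{P}_{\rm T}/(16\GN H^2)$ become $2C^2+2C+\pi^2/2-5$ and $-C_2$, in agreement with Ref.~\cite{leach}.

{\em The RS model at low energies.} The inverse graviton propagator on a flat RS brane is proportional to
\begin{equation}
\frac{2pK_1(p\ell)}{\ell K_2(p\ell)}=p^2\left[1+\frac{p^2\ell^2}{2}\left(\ln\frac{p\ell}{2}+\gamma_{\rm E}\right)+\dots\right].
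\end{equation}
This matches the flat limit of (\ref{IT}) if $\mu=2e^{-\gamma_{\rm E}}/\ell$. Then $Z=1+h^2[\ln(h/2)+\frac12]$, which is the expansion through order $h^2$ of the factor $\sqrt{1+h^2}-h^2\,{\rm arsinh}(1/h)$ by which the standard tensor spectrum is divided in Ref.~\cite{langlois}.

{\em A local Weyl-squared term.} Setting $F=1$ and replacing $\kappa\ell^2\Lambda/4$ by a constant $1/m^2$ turns our action into that of Einstein-Weyl gravity. The even moments of the measure for $c=1$ are $\int d\varrho_1\lambda^{2n}=(2n+1)|E_{2n}|/4^n$, where $E_{2n}$ are the Euler numbers. The first moments of $\lambda^2+\frac14$ are therefore $1,1,2,8,56$. With $\xi=4H^2/m^2$ and $\cs=1$, Eq.~(\ref{calS}) gives
\begin{equation}
\cS=\frac\xi6\left(1+\frac\xi4+\frac{\xi^2}{8}+\frac{\xi^3}{8}+\frac{7\xi^4}{32}+\dots\right).
\end{equation}
These coefficients agree with the series that Anselmi \cite{anselmi} obtained, order by order and by a different method, for the scalar spectrum of that theory with the Starobinsky potential.

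\end{document}
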